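\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,booktabs,fullpage,enumitem,hyperref}

\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Moving Two Curves Apart Is NP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two curves in the plane are \textbf{separable} if arbitrarily small perturbations make their images disjoint, and they \textbf{cross} otherwise. The perturbed curves may intersect themselves. If self-intersections are forbidden as well, the question becomes one of recognizing weak embeddings. Akitaya, Fulek, and T\'oth solved that problem in near-linear time by repeatedly expanding the clusters and pipes of the graph that carries the curves.

We determine the complexity of separability: it is NP-complete, even for two walks in a common plane tree. The expansion operations decide separability for weakly simple curves, but in general they forget where a self-crossing can be placed, and we store truth values in these positions. We then join all gadgets into two curves and fold the construction onto a tree. The position of a crossing also yields a second result: crossing minimization in level graphs is W[1]-hard when parameterized by the number of crossings.
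\end{abstract}

\section{Introduction}\label{sec:intro}

Two polygonal curves in general position cross exactly when they have a common point. Curves produced by rounding, bundling, or routing in a network are rarely in general position. They touch, share segments, and have \textbf{spurs}, that is, corners at which a curve turns back along the segment on which it arrived. For such curves, crossing is defined by perturbation. Two piecewise linear maps $P$ and $Q$ into $\mathbb{R}^2$ are \textbf{separable} if, for every $\eps>0$, there are continuous maps $P_\eps$ and $Q_\eps$ with disjoint images such that $\|P-P_\eps\|<\eps$ and $\|Q-Q_\eps\|<\eps$ in the uniform norm. Otherwise they \textbf{cross}.

A closely related notion forbids all intersections. A map from a graph to the plane is a \textbf{weak embedding} if it is a uniform limit of embeddings, and a curve with this property is \textbf{weakly simple}. Weak embeddings can be recognized efficiently~\cite{AFT19,FK18}. Separability asks for less, and one might expect it to be no harder. We show that it is intractable.

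\medskip\noindent\textbf{Problem Statement and Results.}
A \textbf{polygonal curve}, open or closed, is given by its sequence of corners. The corners have rational coordinates, and consecutive corners are distinct. Our main result is the following.

\begin{theorem}\label{thm:main}
It is NP-complete to decide whether two polygonal curves in the plane are separable. This holds for two open curves and for two closed curves, even if both are walks in a common straight-line plane tree with integer coordinates of polynomial size.
\end{theorem}

Consequently, unless $\mathrm{NP}=\mathrm{coNP}$, no family of efficiently verifiable obstructions characterizes the pairs of curves that cross. The hardness disappears when neither curve needs to cross itself.

\begin{theorem}\label{thm:simple}
Two weakly simple curves are separable if and only if together they form a weak embedding. For walks of total length $m$ in a plane graph, this can be decided in $O(m\log m)$ time.
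\end{theorem}

Theorem~\ref{thm:simple} is a short consequence of known techniques, and the running time is that of~\cite{AFT19}. We include the proof because it isolates the step that fails in general.

\medskip\noindent\textbf{Extension to Crossing Minimization.}
In a \textbf{level graph}, every vertex is assigned to one of the horizontal lines $y=0,1,2,\ldots$, and every edge joins two consecutive lines. A drawing places the vertices at distinct points of their lines and draws the edges straight. Drawings without crossings can be found in linear time~\cite{JLM98}. The existence of a drawing with at most $K$ crossings is fixed-parameter tractable in $K$ and the number of levels combined~\cite{D08}. We show that the second parameter cannot be dropped.

\begin{theorem}\label{thm:level}
Deciding whether an $n$-vertex level graph has a drawing with at most $K$ crossings is W[1]-hard parameterized by $K$. Under the Exponential Time Hypothesis, it cannot be done in $f(K)\,n^{o(\sqrt K)}$ time for any computable function $f$.
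\end{theorem}

\noindent\textbf{Related Previous Work.}
In topology, the question of moving two maps apart was studied by Spie\.z and Toru\'nczyk~\cite{ST91}. Its planar version is discussed, as a companion of approximability by embeddings, by M.~Skopenkov~\cite{Sko03} and in the survey of A.~Skopenkov~\cite{Sko18}. For a single path, approximability has two efficient characterizations: Minc's criterion in terms of derivatives~\cite{Minc97} and the vanishing of the van Kampen obstruction~\cite{Sko03}. For separability, the van Kampen obstruction is known to be incomplete (see~\cite{Sko18}). To our knowledge, neither an efficient criterion nor a hardness result was known.

In computational geometry, the difficulties that spurs cause for combinatorial definitions of crossing were examined by Chang, Erickson, and Xu~\cite{CEX15}. Expansion operations for cycles were introduced by Cortese et al.~\cite{CDPP09} and made faster in~\cite{CEX15,AAET17}. Fulek and Kyn\v{c}l~\cite{FK18} recognized weak embeddings of arbitrary graphs by a Hanani--Tutte theorem, which gives another route to Theorem~\ref{thm:simple}. Akitaya, Fulek, and T\'oth~\cite{AFT19} replaced the linear algebra by cluster and pipe expansions. Such operations were later used for clustered planarity~\cite{FT22,BFR23} and for tightening curves on surfaces~\cite{CdM20}.

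The closest hardness results concern the \emph{number} of crossings. Fulek and T\'oth~\cite{FT20} showed that minimizing it in a perturbation of a closed curve is polynomial without spurs and NP-hard with spurs. Fink and Pupyrev~\cite{FP13} proved NP-hardness for metro maps, using unavoidable crossings to constrain the ends of lines. Both arguments rely on a budget of crossings. Separability has no budget: self-crossings are free and all other crossings are forbidden. For level graphs, Fomin et al.~\cite{F26} recently obtained refined bounds for a constant number of levels. We know of no earlier result for the parameter $K$ alone. In contrast to Theorem~\ref{thm:level}, the ordinary crossing number is fixed-parameter tractable~\cite{Gro04}.

\medskip\noindent\textbf{Outline.}
We take our framework from~\cite{AFT19}. The two curves, one red and one blue, are walks in a plane graph whose vertices are called \textbf{clusters} and whose edges are called \textbf{pipes}. An expansion turns every pipe into a cluster, and thereby retracts every end and every spur by one step. This loses nothing when we look for an embedding. Suppose, however, that two red strands must cross in a corridor. Blue ends may reach into the wedge between them from the left or from the right, but overlapping ends cannot do both. Expansions erase this constraint by retracting the ends until they no longer overlap. We use it as a Boolean variable, and a variant with one spur serves as a clause.

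This gives hardness for many red and blue strands. The remaining difficulty is to connect them into one curve of each color, since every wire between two gadgets is a barrier for both colors. The correctness of pipe expansion in~\cite{AFT19} rests on Belyi's theorem, by which all edges of a plane bipartite graph can be gathered along one closed curve. We gather the wires in this way, with the red gadgets on one side and the blue gadgets on the other, and connect each color on its own side. A second step trades the cycles of the host graph for spurs.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:pre} gives a combinatorial description of separability. Section~\ref{sec:op} presents the operations and proves Theorem~\ref{thm:simple}. Section~\ref{sec:red} contains the gadgets, and Section~\ref{sec:curves} completes the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:level} is proved in Section~\ref{sec:level}, and Section~\ref{sec:con} lists open problems.

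\section{Preliminaries}\label{sec:pre}

\paragraph{Definitions.}
An \textbf{instance} is a map $\phi:G\to H$. Here $H$ is a straight-line plane graph, and every component of the graph $G$ is colored red or blue. The map sends vertices to clusters and edges linearly onto pipes. The instance is \textbf{separable} if its red and blue parts are. Two polygonal curves with $n$ corners in total become an instance of size $O(n^2)$ when we subdivide them at all corners and crossing points. A \textbf{strand} is a path in $G$, which we view as a walk in $H$.

The \textbf{strip system} of $H$ is a thin neighborhood of $H$, made of a disk $D_u$ for each cluster $u$ and a rectangle for each pipe. A \textbf{drawing} of $\phi$ places each vertex in the disk of its cluster. It draws each edge from one disk through the rectangle of its pipe to the other disk, meeting every cross-section of the rectangle once. The drawing is \textbf{separating} if its red and blue parts are disjoint.

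\subsection{Combinatorial Representation of Perturbations}

A \textbf{layout} is a linear order on the edges in each pipe. It induces a cyclic order on the edge ends around each cluster. Two vertices $x,y$ of the same cluster \textbf{interleave} if this cyclic order contains edges at $x,y,x,y$, in this order. A layout is \textbf{separating} if no red vertex interleaves with a blue vertex. This property depends only on the relative order of the red--blue pairs in each pipe. An instance is a weak embedding if and only if it has a layout in which no two vertices interleave; see~\cite{CEX15,AFT19}.

\begin{lemma}\label{lem:layout}
An instance is separable if and only if it has a separating layout, and if and only if it has a separating drawing. In particular, separability depends only on the rotation system of $H$, and deciding it is in NP.
\end{lemma}

\begin{proof}
Given a separating layout, draw the edges of each pipe as parallel arcs in the given order. Regard each $D_u$ as a round disk. Place each vertex in the convex hull of its edge ends and join it to them by segments. Vertices that do not interleave have disjoint hulls, so the drawing is separating. A separating drawing in turn gives arbitrarily small perturbations, since the strip system can be made arbitrarily thin.

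Now let $\phi$ be separable. Fix a strip system. In the rectangle of each pipe $uv$, fix two cross-sections $\sigma_u$ and $\sigma_v$, with $\sigma_u$ nearer to $u$. Take a perturbation with disjoint colors, where $\eps$ is much smaller than all dimensions of this picture. For an edge $e$ in $uv$, directed from $u$ to $v$, let $\alpha_e$ be the part of its perturbed image from the last visit to $\sigma_u$ until the next visit to $\sigma_v$. Order the edges by the starting points of these paths, breaking ties arbitrarily. A red and a blue path are disjoint, so they reach $\sigma_v$ in the order in which they leave $\sigma_u$.

Let $\Delta_u$ be the disk formed by $D_u$ and the incident rectangles up to their \emph{far} cross-sections. For a vertex $x$ in $u$, follow each incident perturbed edge $e$ from $x$ to the far end of $\alpha_e$. These paths stay in $\Delta_u$. Indeed, in the notation above, $e$ never gets more than $2\eps$ beyond $\sigma_u$ before $\alpha_e$ begins, and it never returns to $\sigma_u$ afterwards. Thus every vertex in $u$ gives a connected subset of $\Delta_u$. The subsets of a red and a blue vertex are disjoint, so their endpoints on $\partial\Delta_u$ do not alternate. Hence the layout is separating.
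\end{proof}

Consider a red and a blue strand that travel along a pipe $p$ toward a cluster. The following rules hold in every separating layout, since each violation makes two vertices interleave.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} If both strands continue into the same pipe $q\neq p$, the one on the left stays on the left.
\item\label{R2} If they continue into two different pipes, both other than $p$, their order in $p$ is the order of these pipes as seen from $p$.
\item\label{R3} If one strand turns back and the other continues into a pipe other than $p$, the latter does not lie between the two edges of the former.
\end{enumerate}
When a pipe is drawn horizontally, $a\succ b$ means that $a$ lies above $b$ in it.

\section{Operations}\label{sec:op}

\subsection{Expansion}

In this subsection $G$ is a disjoint union of paths and cycles. For such graphs, the expansions of~\cite{CDPP09,AFT19} can be performed everywhere at once, which gives the derivative of Minc~\cite{Minc97}.

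A \textbf{turn} is a pair of distinct pipes that contain the two edges at some vertex of $G$. Two turns at a cluster \textbf{cross} if their four pipes are distinct and alternate around it. A \textbf{piece} is a maximal connected part of $G$ whose edges lie in one pipe.

\paragraph{\textsf{expand}$(\phi)$.}
Input: an instance in which no two turns cross. Create a cluster for every nonempty pipe of $H$ and a pipe for every turn. Draw the new clusters in the middle of their rectangles, and the new pipes through the disks. This gives a plane graph $H'$. Create a vertex for every piece, and an edge for every vertex of $G$ at which two pieces meet. Discard isolated vertices, and return the resulting instance $\phi':G'\to H'$.

\begin{lemma}\label{lem:expand}
Let $\phi'=\textsf{expand}(\phi)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\phi$ is separable, then so is $\phi'$.
\item $\phi$ is a weak embedding if and only if $\phi'$ is.
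\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take a separating layout of $\phi$. Order the edges of each new pipe as their vertices are ordered in one of the two pipes of its turn. For an old pipe $p$, draw its edges as horizontal segments in their order. Join two segments by a semicircle if they meet at a spur, and attach a horizontal ray wherever a piece continues into another pipe. The red and blue parts of this picture are disjoint, so the rays of a red piece and of a blue piece do not alternate. The rays are the edges of $G'$ at the new cluster for $p$. By \ref{R1} and \ref{R2}, every red--blue pair of rays has the same order in the new layout as in the picture. Hence the new layout is separating.

(ii) This is known~\cite{Minc97,Sko03,CDPP09}, and we recall the argument. The proof of (i), applied to all pairs of vertices, gives the forward direction. Conversely, an embedding of $G'$ represents the pieces in the rectangle of $p$ by disjoint arcs, each with one or two ends on the left and right sides. The arcs that join the two sides divide the rectangle into bands. In each band, stretch the arcs attached only to the left side across the upper half, into the opposite disk. Stretch those attached only to the right side across the lower half. Then replace one passage of each arc by a thin zigzag with the required number of edges. The discarded components lie in single pipes and can be drawn along their margins.
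\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
A weak embedding is clearly separable. Conversely, suppose that each color is weakly simple and that the instance is separable. Then no two turns cross, whatever their colors. By Lemma~\ref{lem:expand}, $\phi'=\textsf{expand}(\phi)$ satisfies the same hypotheses, and it suffices to show that $\phi'$ is a weak embedding.

An expansion decreases the number of edges unless all remaining curves are closed and have no spurs. In that case the number of edges is unchanged, and both ends of every nonempty pipe belong to turns. So the number of nonempty pipes increases, unless each pipe end belongs to exactly one turn. After finitely many expansions, therefore, either nothing is left or the pipes and turns form disjoint annuli. Each remaining curve then winds around one annulus, and it does so once because it is weakly simple. Two such curves can be drawn side by side.
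\end{proof}

The converse of Lemma~\ref{lem:expand}(i) is false. In the proof of (ii), the ends that come from the left and from the right pass each other inside a band. If the two arcs that bound the band have to cross each other, there may be no room for both. This is the configuration of Section~\ref{sec:switch}.

\subsection{Gathering and Folding}

Our first tool is the fact that makes a pipe expansion reversible in~\cite{AFT19}.

\begin{theorem}[Belyi~\cite{Bel83}]\label{thm:belyi}
Given a connected plane bipartite multigraph, one can find in polynomial time a Jordan curve that avoids the vertices and crosses each edge exactly once.
\end{theorem}

Such a curve separates the two vertex classes.

Our second tool creates spurs. A \textbf{detour} is a walk that arrives at a cluster by a pipe $p$, runs along a pipe $\ell$ and back, and leaves by a pipe $q$, where $p,\ell,q$ are distinct. An expansion removes the spur of a detour, so the following lemma is to be expected.

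\begin{lemma}\label{lem:detour}
Suppose that a red and a blue strand follow the same detour. In every separating layout, the strand that is on the left in $p$ is also on the left in $q$.
\end{lemma}

\begin{proof}
Draw $\ell$ horizontally, with $p$ and $q$ attached at its left end. By symmetry, assume that $p$ is above $q$. Let $r,b$ be the red and blue edges of $\ell$ that come from $p$, and let $r',b'$ be those that lead to $q$. By \ref{R2}, we have $r\succ b'$ and $b\succ r'$. Suppose that $r\succ b$; the other case follows by exchanging the colors. Then $b$ lies between $r$ and $r'$. The two spurs do not interleave, so $b'$ also lies between $r$ and $r'$, and thus $b'\succ r'$. Hence red is on the left in the direction of travel in both passages through $\ell$. Rule \ref{R1} completes the proof.
\end{proof}

\begin{lemma}\label{lem:fold}
Let $\phi:G\to H$ be an instance, where $H$ is connected and has no leaves, and let $F\subseteq H$ be a forest. In polynomial time, we can construct a plane tree $T$ that contains $F$ with the same rotations, and replace every pipe outside $F$ by a walk in $T$, so that the resulting instance $\phi^*$ has the following properties.
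\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\phi$ is separable, then so is $\phi^*$.
\item If a red and a blue strand follow a common path in $H$, then in every separating layout of $\phi^*$ the same strand is on the left at both ends of the corresponding walk.
\end{enumerate}
\end{lemma}

\begin{proof}
Subdivide every pipe outside $F$ into three pipes. Choose a spanning tree that contains $F$ and all outer thirds. Call the remaining pipes \emph{chords}. The leaves of the tree are exactly the ends of the chords. At each such end, attach four pendant pipes, two on either side of the chord. Let $T$ be the resulting tree.

On the sphere, the complement of the strip system of $T$ is a disk, and the chords are disjoint arcs in it. Choose a point of this disk that lies on no chord. Push every chord away from this point onto the boundary of the disk, the innermost chords first, and then slightly into the strip system. Each chord now follows a part of the boundary walk of $T$, and we replace it by that walk. The chords remain disjoint. If they are moved as thin bands, a separating drawing of $\phi$ becomes a separating drawing of $\phi^*$. This proves (i).

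The walk that replaces a path of $H$ turns back only at the ends of pendant pipes. It always visits two or four pendant pipes of a cluster in succession, so each visit is a detour. Now (ii) follows from \ref{R1} and Lemma~\ref{lem:detour}.
\end{proof}

\section{Gadgets and Reduction}\label{sec:red}

Every gadget consists of a horizontal \textbf{corridor} $(u_0,u_1,u_2,u_3)$ and some \textbf{outer pipes}, attached to $u_0$ from the left and to $u_3$ from the right. A gadget has a color, and contains a few strands of this color, called its \textbf{own} strands. Each outer pipe carries exactly one end of an own strand.

An outer pipe is either a \textbf{port} or a \textbf{dead end}. A port also carries one strand of the other color, its \textbf{guest}. A guest from a left port runs along the corridor and ends at $u_2$. A guest from a right port ends at $u_1$. Thus all guests are present in the \textbf{middle pipe} $u_1u_2$.

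In a layout, each port is \textbf{active} or not, depending on the order of its two strands. A choice of active ports is \textbf{realizable} if it occurs in a separating layout of the gadget in which no two guests interleave.

To realize a choice, we specify one order and use its restrictions in all pipes of the gadget. Then nothing interleaves at $u_1$ or $u_2$. At $u_0$ and $u_3$, it suffices to check two conditions. First, each guest is ordered as in \ref{R2} with respect to all strands that leave by a different outer pipe. Second, \ref{R3} holds at any spur. In the orders below, $\{a,b\}$ stands for the two strands of a port, arranged according to the state of that port.

\subsection{Switches}\label{sec:switch}

A \textbf{switch} has an upper and a lower outer pipe at each end, and any of the four may be ports. Its own strands are $a$, from the upper left to the lower right, and $a'$, from the lower left to the upper right. An upper port is active if its guest is below its own strand. A lower port is active if its guest is above its own strand.

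\begin{lemma}\label{lem:switch}
No separating layout of a switch has active ports at both ends. Every choice of active ports at only one end, including the empty choice, is realizable.
\end{lemma}

\begin{proof}
Let $g$ be the guest of an active left port. By \ref{R1} and \ref{R2}, we have $a\succ g\succ a'$ in the middle pipe. Likewise, the guest $g'$ of an active right port satisfies $a'\succ g'\succ a$. These two conditions are incompatible.

For the converse, assume by symmetry that no left port is active. Name the guests after their ports, omit those that are absent, and use the order
\[
g_{\text{upper left}}\succ\{g_{\text{upper right}},a'\}\succ\{g_{\text{lower right}},a\}\succ g_{\text{lower left}}.\qedhere
\]
\end{proof}

\subsection{Clause Gadgets}

A \textbf{clause gadget} is red. Its left outer pipes are $L_1,L_2,L_3,L_4$ and its right outer pipes are $M_1,M_2$, listed from top to bottom. The ports are $L_1$, $L_3$, and $M_1$. The strands are as follows.
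\begin{center}
\begin{tabular}{llll}
\toprule
Own strand & Route & Port & Guest\\
\midrule
$r_1$ & from $L_1$ to $u_3$, and back to $L_4$ & $L_1$ & $b_1$\\
$r_2$ & from $L_3$ to $M_2$ & $L_3$ & $b_2$\\
$r_3$ & from $L_2$ to $M_1$ & $M_1$ & $b_3$\\
\bottomrule
\end{tabular}
\end{center}
The strand $r_1$ has a spur at $u_3$. Let $r_1^+$ be its half that uses $L_1$, and $r_1^-$ its half that uses $L_4$. The port of $b_i$ is active if $r_i\succ b_i$ in that port.

\begin{lemma}\label{lem:clause}
No separating layout of a clause gadget has three active ports. Every other choice is realizable.
\end{lemma}

\begin{proof}
Rule \ref{R2} gives $b_1\succ r_3$, $b_3\succ r_2$, and $b_2\succ r_1^-$. If all ports are active, then by \ref{R1} the order in the middle pipe is
\[
r_1^+\succ b_1\succ r_3\succ b_3\succ r_2\succ b_2\succ r_1^-.
\]
By \ref{R1} again, $b_3$ lies between the two halves of $r_1$ in $u_2u_3$. This contradicts \ref{R3}.

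Every other choice is covered by one of the following orders.
\begin{center}
\begin{tabular}{ll}
\toprule
Port of $b_3$ inactive & $b_3\succ\{r_1^+,b_1\}\succ r_3\succ\{r_2,b_2\}\succ r_1^-$\\
Port of $b_3$ active, of $b_1$ inactive & $b_1\succ r_3\succ b_3\succ r_1^+\succ\{r_2,b_2\}\succ r_1^-$\\
Port of $b_3$ active, of $b_2$ inactive & $\{r_1^+,b_1\}\succ r_3\succ b_2\succ r_1^-\succ b_3\succ r_2$\\
\bottomrule
\end{tabular}
\end{center}
In each row, $b_1$ is above $r_3$, $r_2$, $b_2$, and $r_1^-$. The guest $b_2$ is below $r_1^+$ and $r_3$, and above $r_1^-$. The guest $b_3$ is above $r_2$, and both halves of $r_1$ are on the same side of it. These are all the conditions at $u_0$ and $u_3$.
\end{proof}

The first statements of Lemmas~\ref{lem:switch} and~\ref{lem:clause} use only \ref{R1}--\ref{R3}. They therefore remain true when further pipes and strands are added to a gadget.

\subsection{Wiring}

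A \textbf{wire} is a path of pipes that joins a port of a red gadget to a port of a blue gadget. The own strand of each port continues along the wire and becomes the guest of the other port.

Call a port \textbf{left-handed} if it is active exactly when the red strand is on the left as we leave the gadget, and \textbf{right-handed} otherwise. By \ref{R1}, a wire that joins two ports of the same hand is active at exactly one of its ends. The two ports at one end of a switch have opposite hands.

We reduce from a restricted form of \textsc{Planar 3SAT}, which is NP-complete~\cite{DJPSY94}. The input is a formula $\Psi$ in conjunctive normal form whose variable--clause incidence graph is planar. Every clause has two or three literals. Every variable occurs three times, twice with one sign and once with the other.

Fix a plane embedding of the incidence graph, and make the following replacements.
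\begin{itemize}
\item Replace each variable by a blue switch. Its two left ports serve the two occurrences of equal sign, and one right port serves the third occurrence. Both cyclic orders of the occurrences can be matched, by choosing which one uses the upper left port.
\item Replace each clause of size three by a clause gadget. Replace each clause of size two by a red switch with one port at each end.
\item Replace each edge by a \textbf{chain}, which runs from the variable to the clause and consists of a wire, a red switch, a wire, a blue switch, and a wire. Each of the two switches has one port at each end. Choose these ports so that every wire joins ports of the same hand.
\end{itemize}
Let $\phi_\Psi$ be the resulting instance.

\begin{lemma}\label{lem:sat}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\Psi$ is satisfiable, then $\phi_\Psi$ has a separating drawing in which the guests of each gadget are pairwise disjoint simple arcs.
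\item Suppose that every gadget has a separating layout, and that these layouts make every wire active at exactly one end. Then $\Psi$ is satisfiable.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix a satisfying assignment. In the chain of a true literal, make each wire active at its end nearer to the variable. In the chain of a false literal, make each wire active at its end nearer to the clause. Then every switch in a chain has exactly one active port. The active ports of a variable lie at one end of its switch, and every clause has an inactive port. By Lemmas~\ref{lem:switch} and~\ref{lem:clause}, all these choices are realizable. The layouts agree along the wires, and the drawing in the proof of Lemma~\ref{lem:layout} has the required properties.

(ii) By Lemma~\ref{lem:switch}, the active ports of a variable belong to a single literal. Make this literal true, choosing arbitrarily if no port is active. Every clause has an inactive port, by Lemma~\ref{lem:switch} or~\ref{lem:clause}. The wire at this port is active at its other end, so the next switch of the chain is inactive at its other port. Repeating this along the chain, we find that the port at the variable is active. Hence the clause contains a true literal.
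\end{proof}

\section{Constructing Two Curves}\label{sec:curves}

We now connect all strands of each color.

\paragraph{Gathering the wires.}
Consider the plane graph whose vertices are the gadgets and whose edges are the wires. It is bipartite, and its classes are the two colors. For every dead end, add a pendant edge to a new vertex of the color opposite to that of its gadget. If necessary, add auxiliary edges between the two classes to make the graph connected while keeping it plane. By Theorem~\ref{thm:belyi}, some Jordan curve $J$ crosses every wire and every pendant edge exactly once. All red gadgets lie on one side of $J$, the \textbf{red side}, and all blue gadgets lie on the other. We now forget the auxiliary edges and the new vertices.

Draw two curves parallel to $J$: a curve $J_R$ on the red side and a curve $J_B$ on the blue side. Add both to the host as cycles of pipes, with a new cluster wherever they meet a wire. Extend each dead end, together with its strand, along its pendant edge to a new cluster on the cycle of its own color. The resulting plane graph $H$ is connected and has no leaves. We subdivide pipes where needed to keep it simple.

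\paragraph{The two circuits.}
The \textbf{red circuit} is a new red cycle that follows $J_R$. At the cluster of a dead end, we identify its vertex with the end of the red strand there.

At the cluster $c$ of a wire, the circuit makes two \textbf{excursions} before it continues along $J_R$. Each excursion follows the \emph{blue} strand of the wire from $c$ to the end of that strand in the red gadget, and returns to $c$ by the same route. We identify the vertex between the two excursions with the vertex at $c$ of the \emph{red} strand of the wire.

The \textbf{blue circuit} is defined in the same way along $J_B$, with the colors exchanged. Let $R$ and $B$ be the resulting red and blue graphs. Every red strand is an own strand of a red gadget, so it reaches $J_R$ and is attached to the red circuit there. Hence $R$ is connected, and so is $B$.

\begin{lemma}\label{lem:circuits}
If $\Psi$ is satisfiable, then the instance $R\sqcup B\to H$ is separable.
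\end{lemma}

\begin{proof}
Start with the drawing of Lemma~\ref{lem:sat}(i), extended along the dead ends. On the red side of $J$, the blue part of this drawing consists of pairwise disjoint simple arcs, one for each wire. Each arc runs from $J$ to the end of a guest.

The red circuit can follow $J_R$ freely between these arcs. At a wire, it arrives on one side of the blue arc and has to leave on the other. Draw both excursions very close to the arc. An excursion may return on the side on which it started, or it may pass around the end of the arc and return on the other side. Let the first excursion return on the side of the red strand of the wire, and attach it to that strand. Let the second return on the side on which the circuit leaves. In this way the circuit meets only red strands.

Draw the blue circuit symmetrically. The two circuits lie on opposite sides of $J$, so the drawing is separating.
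\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Membership in NP follows from Lemma~\ref{lem:layout}. For hardness, apply Lemma~\ref{lem:fold} to $R\sqcup B\to H$, where $F$ consists of the corridors and outer pipes of all gadgets. We obtain connected graphs $R^*$ and $B^*$ mapped to a plane tree $T$. Draw $T$ with straight edges and the same rotation system on a grid of polynomial size~\cite{FPP90}.

Since $R^*$ is connected, it has a closed walk of polynomial length that contains each own strand of a red gadget, in its entire folded form, as a contiguous subwalk. Let $P$ be the image of this walk in $T$. Define $Q$ from $B^*$ in the same way. We may regard $P$ and $Q$ as open or as closed curves.

If $\Psi$ is satisfiable, then $R^*\sqcup B^*\to T$ is separable by Lemmas~\ref{lem:circuits} and~\ref{lem:fold}(i). Composing its perturbations with the two walks shows that $P$ and $Q$ are separable.

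Conversely, suppose that $P$ and $Q$ are separable. Restricting their perturbations to the chosen subwalks shows that the folded strands of $\phi_\Psi$ form a separable instance. By Lemma~\ref{lem:layout}, it has a separating layout. The gadgets lie in $F$ and are unchanged, so this layout induces a separating layout of each gadget. By Lemma~\ref{lem:fold}(ii), every wire is active at exactly one end. By Lemma~\ref{lem:sat}(ii), $\Psi$ is satisfiable.
\end{proof}

\section{Drawings with Few Crossings}\label{sec:level}

In a switch, the position of a crossing stores one bit. A crossing that can slide along a zigzag stores much more. Expansions would straighten the zigzag, but once crossings are allowed, each of its slopes is a different choice.

We reduce from \textsc{Multicolored Clique}. Given a graph with nonempty independent vertex classes $V_1,\ldots,V_k$, the task is to find a clique with one vertex from each class. This problem is W[1]-hard in $k$, and it has no $f(k)\,n^{o(k)}$-time algorithm under the Exponential Time Hypothesis~\cite{C15}. Put $K=2k+\binom k2$.

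Each edge of our level graph is \textbf{thin} or \textbf{thick}. At the end, we insert a new level between any two consecutive levels. We then replace each thin edge by a path of length two, and each thick edge by $2K+1$ parallel paths of length two. In a drawing with at most $K$ crossings, some copy of each thick edge is uncrossed. We may therefore argue with $y$-monotone edges of which only the thin ones are crossed.

\paragraph{Levels.}
A \textbf{gap} is the strip between two consecutive levels. From bottom to top, the levels are
\[
0,\ 1,\ 2,\quad d_k,\ldots,d_1,\quad y_0,\ldots,y_1,\quad h_1,\ldots,h_k,\quad N-2,\ N-1,\ N.
\]
Fix a sequence of $\binom k2$ swaps of adjacent elements that reverses $(1,\ldots,k)$. The gaps between $y_0$ and $y_1$ are the following, again from bottom to top:
\begin{itemize}
\item the \textbf{entry gaps} $\mathrm{in}_k,\ldots,\mathrm{in}_1$;
\item for each swap $\{i,j\}$ in turn, one \textbf{edge gap} for every edge between $V_i$ and $V_j$;
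\item the \textbf{exit gaps} $\mathrm{out}_1,\ldots,\mathrm{out}_k$.
\end{itemize}

\paragraph{The graph.}
The \textbf{wall} is a monotone path from level $0$ to level $N$. Its part between $y_0$ and $y_1$ is doubled into two paths $A$ and $A'$, which bound the \textbf{box}. The edges of $A$ in the entry gaps and the edges of $A'$ in the exit gaps are thin. All other edges of the wall are thick.

Add two thick monotone paths. The path $F_1$ joins the vertices of the wall on levels $0$ and $N-1$, and $F_2$ joins those on levels $1$ and $N$. Let $s$ be the vertex of $F_1$ on level $N-2$, and let $t$ be the vertex of $F_2$ on level $2$.

For each $i$, add a path $Z_i$ from $s$ to $t$. It descends from $s$ to level $d_i$, and then zigzags between levels $d_i$ and $h_i$, with one ascent for each vertex of $V_i$. After its last ascent it descends to $t$. The ascent of a vertex $x\in V_i$ is thin in $\mathrm{in}_i$, in $\mathrm{out}_i$, and in the gaps of the edges incident to $x$. All other edges of $Z_i$ are thick.

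\begin{proof}[Proof of Theorem~\ref{thm:level}]
The construction has polynomial size and $K=O(k^2)$. It remains to show that a drawing with at most $K$ crossings exists if and only if there is a multicolored clique.

Suppose that such a drawing exists. The paths $F_1$ and $F_2$ are uncrossed, so each stays on one side of the wall. They cannot be on the same side, for then $F_2$ would be the nearer one to the wall on level $1$, and $F_1$ the nearer one on level $N-1$. Hence every $Z_i$ passes from one side of the wall to the other.

The paths $A$ and $A'$ do not cross, because one of them is thick in every gap. So $Z_i$ contains an arc inside the box with one end on $A$ and one on $A'$. These ends lie in $\mathrm{in}_i$ and $\mathrm{out}_i$, the only gaps in which the respective crossings are possible. The arc stays between $y_0$ and $y_1$, so it is part of a single ascent. Let $x_i\in V_i$ be the vertex of this ascent.

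For $i<j$, the arc of $Z_j$ starts below that of $Z_i$ on $A$ and ends above it on $A'$. The two arcs therefore cross, in a gap where both are thin. This can only be the gap of an edge incident to both $x_i$ and $x_j$. Thus $x_1,\ldots,x_k$ is a clique.

Conversely, let $x_1,\ldots,x_k$ be a clique. Draw $F_1$ on the far left, $F_2$ on the far right, and $A$ to the left of $A'$. The ascents of $x_1,\ldots,x_k$ start to the left of the wall, in this order from left to right. They enter the box in their entry gaps, the rightmost one first. They perform each swap $\{i,j\}$ in the gap of the edge $x_ix_j$. Then they leave the box to the right in their exit gaps, again the rightmost one first. This creates exactly $K$ crossings, all between thin edges.

Draw the part of $Z_i$ before the chosen ascent in a vertical strip of its own on the left, with the strips numbered $1,\ldots,k$ outward from the wall. Its first descent comes from $s$, which is higher than all peaks. Its last descent reaches the foot of the chosen ascent on level $d_i$, by passing below the strips and chosen ascents of all smaller indices. This is possible because $d_i<d_j$ for $j<i$.

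Symmetrically, draw the part of $Z_i$ after the chosen ascent in a strip on the right. It passes above the paths of smaller index on level $h_i$, and it ends at $t$, which is lower than all valleys. No further crossings arise.
\end{proof}

\section{Conclusions}\label{sec:con}

Whether two polygonal curves cross is a basic geometric predicate, and we have shown that evaluating it is coNP-complete in degenerate position. The local operations that recognize weak embeddings remain sound for this predicate, and they are complete when both curves are weakly simple. In our reduction neither curve is weakly simple, and the complexity remains open when exactly one of them is. Our host tree also has many branch vertices. We do not know whether the problem stays hard for curves that run inside a fixed tree, such as the letter Y, with spurs at arbitrary points.

For level graphs, it would be interesting to know whether the lower bound of Theorem~\ref{thm:level} is matched by an $f(K)\,n^{O(\sqrt K)}$-time algorithm.

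\end{document}
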